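# Every singular continuous measure on the line is spectral after a C¹ change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every singular continuous probability measure on ℝ is mapped, by a diffeomorphism arbitrarily C¹-close to the identity, to a measure with an orthonormal basis of exponentials. In ℝ^d the same holds with Fourier frames. The regularity C¹ is optimal in general, but for the middle-third Cantor measure the diffeomorphism can be C^∞. In particular, spectral measures on ℝ can have components of different dimensions, which solves a problem of Lev. We also solve the self-similar form of his problem.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. A Borel probability measure $\mu$ on $\mathbb R^d$ is *spectral*, with *spectrum* $\Lambda$, if $\{e(\lambda\cdot x)\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. It has a *Fourier frame*, with bounds $0<A\le B<\infty$, if for some countable $\Lambda$
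$$A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\langle f,e(\lambda\cdot x)\rangle|^2\le B\|f\|_2^2\qquad(f\in L^2(\mu)).$$
A measure is *continuous* if it has no atoms.

### Known results

A measure with a Fourier frame is discrete, absolutely continuous or singular continuous [HLL]. A discrete measure has a frame exactly when it has finitely many atoms [HLL]. An absolutely continuous measure has one exactly when its density is essentially bounded above and below where it is positive [La, DL, NOU]. The remaining question is what a frame or a basis forces on the geometry of a singular continuous measure.

Dutkay and Lai [DL, Conjecture 5.2] conjectured that such a measure must be uniform. In particular, it should have only one local dimension. Lev [Le] disproved this for frames when $d\ge2$, by placing components in complementary subspaces. He asked [Le, §5.1] whether there are examples on ℝ. Specifically, can the sum of two self-similar Cantor measures on ℝ of different dimensions have a frame?

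Later work found obstructions. There is no frame for:

- the sum of the one-fourth and one-sixteenth Cantor measures [FL];
- the sphere [ILLW];
- measures combining Fourier decay with a sufficiently heavy point [LL];
- the middle-third Cantor measure, as proved in 2026 [DLT].

The principal constructions of singular spectral measures on ℝ are infinite convolutions with arithmetic structure. These include [JP], [DHaL] and the recent Salem examples [LSX]. An arbitrary Borel change of variable can transport a measure to a spectral one (see [GLO]), but it destroys the geometry. To our knowledge both forms of Lev's question were open.

### New results

Put $\|h\|_{C^1}=\|h\|_\infty+\|Dh\|_\infty$, with suprema over all of $\mathbb R^d$. A Borel set is *purely unrectifiable* if it meets every Lipschitz curve in a set of zero length. For $d=1$ this just means Lebesgue null.

**Theorem A.** *Let $\mu$ be a singular continuous probability measure on ℝ, or more generally a continuous probability measure on $\mathbb R^d$ carried by a purely unrectifiable set. For every $\varepsilon>0$ there is a $C^1$ diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}<\varepsilon$ such that $\Phi_*\mu$ is spectral. The spectrum can be taken to be a sequence in $\mathbb Z^d$ that grows as fast as we please.*

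Thus spectrality imposes no bi-Lipschitz invariant restriction on a singular continuous measure on ℝ. Every distribution of local dimensions and every multifractal spectrum that occurs for such a measure occurs for a spectral one.

**Theorem B.** *Let $\mu$ be any singular continuous probability measure on $\mathbb R^d$. For every $\varepsilon>0$ there is a $C^1$ diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}<\varepsilon$ such that $\Phi_*\mu$ has a Fourier frame with $B/A<1+\varepsilon$.*

Together with the results quoted above, this completes the classification up to diffeomorphism.

**Corollary.** *A compactly supported probability measure on $\mathbb R^d$ has a $C^1$-diffeomorphic image with a Fourier frame if and only if it is finitely supported, or singular continuous, or absolutely continuous with density essentially bounded above and below where it is positive.*

**Theorem C.** *Let $\mu$ be the law of $\sum_{j\ge1}\epsilon_jb^{-j}$, where the $\epsilon_j$ are i.i.d., non-constant, and take values in a proper subset of $\{0,\dots,b-1\}$. For all $r\ge1$ and $\varepsilon>0$ there is a $C^\infty$ diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^r}<\varepsilon$ such that $\Phi_*\mu$ is spectral.*

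This includes the middle-third Cantor measure, with equal or unequal weights. For general measures, however, C¹ cannot be improved.

**Theorem D.** *For every modulus of continuity $\omega$ there is a singular continuous probability measure $\mu$ on $[0,3]$ such that $\Phi_*\mu$ has no Fourier frame whenever $\Phi$ is a $C^1$ diffeomorphism with $|\Phi'(x)-\Phi'(y)|=O(\omega(|x-y|))$ on $[0,3]$.*

The self-similar form of Lev's question needs no change of variable.

**Theorem E.** *Let $\mu_4$ and $\mu_{27}$ be the laws of $\sum\epsilon_j4^{-j}$ and $\sum\epsilon_j27^{-j}$, with independent digits uniform on $\{0,1\}$ and $\{0,1,2\}$ respectively. Their dimensions are $1/2$ and $1/3$, and $\mu_4+\mu_{27}$ has a Fourier frame.*

Section 8 settles the other half of the Dutkay–Lai conjecture. We do not decide whether Theorem B holds with orthonormal bases when $d\ge2$.

### The idea

We start from the "irregular part" of the spectra of Li and Wu [LW], a device going back to Dai, He and Lai [DHL]; see also [AL, Lu]. For a Moran measure, they move frequencies one at a time to separate, enormous scales, by adding an approximate period $b_1\cdots b_k$. The moved exponential has a nonzero weak limit as $k\to\infty$, so it still contributes to completeness.

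A general singular measure has no approximate periods, so we manufacture them by a small oscillation of the coordinate. Singularity allows this to be repeated any number of times without the cost in C¹ accumulating (§3). A fixed point argument restores exact orthogonality (§4). The $n$-th frequency reduces the squared distance to a target function by about $1/n$, and completeness follows from the divergence of the harmonic series.

Repeating vectors to dominate a Bessel error is taken from [Le]. Perturbing a thin set to control its exponentials is in the spirit of Kaufman [Ka], and the oscillations resemble Nash's corrugations.

Throughout, $\|\cdot\|_p$ for $p<\infty$ is the norm of $L^p(\mu)$, and $\rightharpoonup$ is weak convergence in $L^2(\mu)$. Matrices carry the operator norm. A $C^1$ map $\varphi$ is *admissible* if $\|\varphi-\mathrm{id}\|_{C^1}<1/4$; it is then a bi-Lipschitz diffeomorphism. We identify the exponentials in $L^2(\varphi_*\mu)$ with the functions $e(\lambda\cdot\varphi)$ in $L^2(\mu)$.

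## 2. Frames from weak limits

**Lemma 2.1.** *Let $u_j=g_j+z_j$ ($j\ge1$) be vectors in a Hilbert space, with $\|z_j\|\le2$ and $|\langle z_j,z_s\rangle|\le4^{-j}$ for $s<j$. Then for every $f$, the $\ell^2$ norms of $(\langle f,u_j\rangle)_j$ and $(\langle f,g_j\rangle)_j$ differ by at most $3\|f\|$.*

*Proof.* The Gram matrix of $(z_j)$ has absolute row sums at most 5. By Schur's test, $\sum|\langle f,z_j\rangle|^2\le5\|f\|^2$. ∎

**Proof of Theorem E.** Both measures are spectral [JP, DHL]. Let $\Lambda_4,\Lambda_{27}$ be spectra. The measures are mutually singular because of their dimensions. So for $\mu=(\mu_4+\mu_{27})/2$ we may write elements of $L^2(\mu)$ as pairs in $L^2(\mu_4)\oplus L^2(\mu_{27})$.

For $b=4,27$ put
$$M_b(\xi)=\int e(\xi x)\,d\mu_b=\prod_{j\ge1}m_b(\xi/b^j),$$
where $m_4(t)=(1+e(t))/2$ and $m_{27}(t)=(1+e(t)+e(2t))/3$. Then $c_b=M_b(1)\ne0$. The function $e(b^kx)$ has mean $c_b$ and is independent of the first $k$ digits. Hence $e(b^kx)\to c_b$ weakly in $L^2(\mu_b)$.

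Modulo $27^L$, the powers of 4 run periodically through all residues that are $1$ mod $3$. So there are powers $p_L\to\infty$ of 4 with $p_L\equiv(27^L-1)/2\pmod{27^L}$. For each fixed $s\in\mathbb R$,
$$|M_{27}(p_L+s)|\le\prod_{j\le L}\big|m_{27}\big(\tfrac12+(s-\tfrac12)27^{-j}\big)\big|\longrightarrow0,$$
since $|m_{27}(1/2)|=1/3$. Exponentials span a dense subspace, so $e(p_Lx)\to0$ weakly in $L^2(\mu_{27})$.

Modulo $4^L$, for $L\ge2$, the powers of $27^2=1+8\cdot91$ run through all residues that are $1$ mod $8$. So there are powers $q_L\to\infty$ of 27 with $q_L\equiv(4^L+11)/3\pmod{4^L}$. Then
$$|M_4(q_L+s)|\le\prod_{j\le L}\big|m_4\big(\tfrac13+(s+\tfrac{11}3)4^{-j}\big)\big|\longrightarrow0.$$

Consequently, for $\lambda\in\Lambda_4$ and $\gamma\in\Lambda_{27}$,
$$e((\lambda+p_L)x)\rightharpoonup(c_4e(\lambda x),0),\qquad e((\gamma+q_L)x)\rightharpoonup(0,c_{27}e(\gamma x)).$$
These limits form an orthogonal basis of $L^2(\mu)$, with squared norms $|c_4|^2/2$ and $|c_{27}|^2/2$. List each of them $N$ times as $g_1,g_2,\dots$. For large $N$ this is a frame with lower bound at least 16.

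By weak convergence, we can choose successively exponentials $u_j$ with distinct frequencies so that $z_j=u_j-g_j$ satisfies the hypotheses of Lemma 2.1. Then $(u_j)$ is a frame. ∎

## 3. Manufacturing weak limits

In this section $\mu$ is a singular continuous probability measure on $\mathbb R^d$. Singularity is used only through the next lemma, which is essentially known (compare [DM]).

**Lemma 3.1.** *There are a Borel unit vector field $\mathbf n$ and functions $\omega_k\in C^1(\mathbb R^d)$ with*
$$\|\omega_k\|_\infty\to0,\qquad\|\nabla\omega_k\|_\infty\le2,\qquad\nabla\omega_k\to\mathbf n\ \text{ in }L^1(\mu).$$
*If $\mu$ is carried by a purely unrectifiable set, $\mathbf n$ can be taken constant.*

*Proof.* Let $d=1$. Take a compact Lebesgue null set $K$ with $\mu(K)>1-1/k$. Take a continuous $0\le\chi\le1$ equal to 1 on $K$, with $\int\chi\,dx<1/k$. Put $\omega_k(x)=\int_{-\infty}^x\chi$ and $\mathbf n=1$.

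Let $d\ge2$. For a unit vector $v$ and $0<s<1/10$, let $C(v,s)=\{w:w\cdot v\ge s|w|\}$. A set is *$C(v,s)$-null* if it meets in zero length every Lipschitz curve whose derivative lies a.e. in this cone. Let $V(x)$ be the decomposability bundle of $\mu$ [AM], a Borel field of linear subspaces. We use three published facts.

1. $V(x)\ne\mathbb R^d$ for $\mu$-a.e. $x$, because $\mu$ is singular ([AM, Theorem 1.1] with [DR, Theorem 1.14]).
2. If $V(x)\cap C(v,s)=\{0\}$ on a Borel set $F$, then $F$ has a $C(v,s)$-null subset of the same measure [AM, Lemma 7.5].
3. If $K$ is compact and $C(v,s)$-null, there are smooth functions $u$ of arbitrarily small supremum norm with $|\nabla u|\le1+2s$ everywhere and $|\nabla u-v|\le2s$ on $K$ [AM, Lemma 4.12].

By fact 1, choose a Borel unit field $\mathbf n\perp V$. Partition almost all of $\mathbb R^d$ into finitely many Borel sets $F_i$ on which $|\mathbf n-v_i|<s$, with $v_i$ unit vectors. On $F_i$ we have $V\cap C(v_i,s)=\{0\}$. By fact 2 there are compact $C(v_i,s)$-null sets $K_i\subset F_i$ of total measure greater than $1-s$.

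Take smooth cutoffs $0\le\chi_i\le1$ with disjoint compact supports, equal to 1 near $K_i$. Take $u_i$ from fact 3 with sufficiently small supremum norms. Then $\omega=\sum\chi_iu_i$ satisfies $|\omega|\le s$ and $|\nabla\omega|\le2$, and $|\nabla\omega-\mathbf n|\le3s$ on $\bigcup K_i$. Let $s\to0$.

A purely unrectifiable set is null for every cone. In that case fact 3 alone gives the result with any constant $\mathbf n$. ∎

Fix $\mathbf n$. A bounded Borel function $g$ is *aligned* with a $C^1$ map $\varphi$, in direction $v$, if $v$ is a constant vector with $1/2\le|v|\le2$ and
$$D\varphi^{T}v=\mathbf n\quad\mu\text{-a.e. on }\{g\ne0\}.$$
If $\mathbf n$ is constant, every $g$ is aligned with the identity.

**Lemma 3.2.** *Let $\varphi_0$ be admissible and $0<\delta<1/40$. Let $g$ be aligned with $\varphi_0$ in direction $v$, with $|g|\le\delta/4$. Suppose that $\varphi\in C^1$ satisfies*
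$$\|D\varphi-D\varphi_0\|_\infty<10\delta,\qquad\|D\varphi-D\varphi_0\|_1<\tau.\tag{3.1}$$
*Then there are $\lambda_k\in\mathbb Z^d$ and $C^1$ maps $\varphi_k$ ($k\ge1$) such that:*

*(a) $|\lambda_k|\to\infty$ and $\lambda_k/|\lambda_k|\to v/|v|$;*

*(b) $|\lambda_k|(\varphi_k-\varphi)$ is uniformly bounded and tends weakly to $0$;*

*(c) $e(\lambda_k\cdot\varphi_k)\rightharpoonup a$, where $\|a-g\|_1\le2\tau$;*

*(d) $\limsup\|D\varphi_k-D\varphi_0\|_\infty<10\delta$ and $\limsup\|D\varphi_k-D\varphi_0\|_1<20\tau$.*

The uniform bound $10\delta$ is the same in the hypothesis and the conclusion. This is what permits iteration.

*Proof.* **Amplitude.** For $c\in\mathbb C$ put
$$J(c)=\int_0^1e(t)\exp\big(i\operatorname{Im}(c\,e(-t))\big)\,dt.$$
Then $J$ is 1-Lipschitz and $J(e(s)c)=e(s)J(c)$. For $0\le c\le1$,
$$J(c)=\int_0^1\sin(2\pi t)\sin(c\sin2\pi t)\,dt.$$
This vanishes at 0, is strictly increasing, and is at least $c/4$. So there is a Borel function $c_0$ with $|c_0|\le\delta$ and $J(c_0)=g$, vanishing where $g$ does.

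The set $U=\{\|D\varphi-D\varphi_0\|<\delta\}$ is open, and $\mu(U^c)<\tau/\delta$. Choose $c\in C_c^\infty(U)$ with $|c|\le\delta$ and $\|c-c_0\|_1<2\tau$.

**Frequency.** Let $Q_k$ be a cube of $k^d$ lattice points within distance $O(k)$ of $k^2v$. For $f\in L^2(\mu)$ and an integer $m\neq0$, the average over $\lambda\in Q_k$ of $|\langle f,e(m\lambda\cdot\varphi)\rangle|^2$ is at most
$$\iint|f(x)f(y)|\,\Big|k^{-d}\sum_{\lambda\in Q_k}e\big(m\lambda\cdot(\varphi(x)-\varphi(y))\big)\Big|\,d\mu(x)\,d\mu(y).$$
The inner average tends to 0 unless $m(\varphi(x)-\varphi(y))\in\mathbb Z^d$. The map $\varphi$ is injective, since $\|D\varphi-I\|_\infty<1/2$. As $\mu$ is continuous, the exceptional pairs form a null set, and the integral tends to 0.

Sum these quantities with summable positive weights, over all $m\ne0$ and a dense sequence of $f$ in the unit ball. Choose $\lambda_k\in Q_k$ at which the sum is at most its average. Then $\lambda_k/k^2\to v$, which gives (a), and $e(m\lambda_k\cdot\varphi)\rightharpoonup0$ for all $m\ne0$. By Stone–Weierstrass,
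$$F(c,\lambda_k\cdot\varphi)\rightharpoonup\int_0^1F(c,t)\,dt\quad\text{for every continuous }F\text{ on }\mathbb C\times\mathbb R/\mathbb Z.\tag{3.2}$$

**Perturbation.** Pass to a subsequence in Lemma 3.1 so that $k^2\|\omega_k\|_\infty\to0$. Define
$$\varphi_k=\varphi+\frac{\lambda_k}{2\pi|\lambda_k|^2}\operatorname{Im}\big(c\,e(k^2\omega_k-\lambda_k\cdot\varphi)\big).$$
Since $k^2\omega_k\to0$ uniformly, (3.2) gives (b), and (c) with $a=J(c)$.

Differentiating, we get uniformly on $\mathbb R^d$
$$\|D\varphi_k-D\varphi\|\le|c|\,W_k+o(1),\qquad W_k=|D\varphi^Tv-\nabla\omega_k|/|v|\le6.$$
Off the support of $c$ we have $\varphi_k=\varphi$. On $U$ we have $\|D\varphi_k-D\varphi_0\|\le7\delta+o(1)$. This proves the first half of (d).

On $\{c_0\ne0\}$, alignment gives $W_k\le\|D\varphi-D\varphi_0\|+2|\mathbf n-\nabla\omega_k|$ a.e. Therefore
$$\int|c|W_k\,d\mu\le6\|c-c_0\|_1+\int|c_0|W_k\,d\mu\le12\tau+\delta\tau+o(1).$$
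This proves the second half. ∎

## 4. Adding an exactly orthogonal frequency

Let $\mu$ be a continuous probability measure. Let $\mathcal D\subset C_c^\infty(\mathbb R^d;\mathbb R^d)$ be a linear space that is dense in $L^1(\mu;\mathbb R^d)$.

For a map $\varphi$ and a finite set $\Lambda=\{\xi_1,\dots,\xi_n\}$, write $e_j=e(\xi_j\cdot\varphi)$. Call $(\varphi,\Lambda)$ *regular* if the $e_j$ are orthonormal and the $n(n-1)$ products $e_i\bar e_j$ ($i\ne j$) are linearly independent in $L^2(\mu)$. The pair $(\mathrm{id},\{0\})$ is regular. Let $\Delta(f;\varphi,\Lambda)$ be the $L^2(\mu)$ distance from $f$ to the span of the $e_j$.

We use the following consequence of Lyapunov's convexity theorem [DWW]. Given a finite measurable partition of unity $(q_t)$ and finitely many $H\in L^1(\mu)$, there is a measurable partition $(A_t)$ with $\int_{A_t}H\,d\mu=\int q_tH\,d\mu$ for all $t$ and all these $H$.

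**Lemma 4.1.** *Let $(\varphi,\Lambda)$ be regular with $\#\Lambda=n$. Let $|f|\le1$ and $\Delta=\Delta(f;\varphi,\Lambda)>0$. Suppose that:*

- *$t_k=|\lambda_k|\to\infty$ and $\lambda_k/t_k\to v$;*
- *$p_k=t_k(\varphi_k-\varphi)$ is uniformly bounded and $p_k\rightharpoonup0$;*
- *$e(\lambda_k\cdot\varphi_k)\rightharpoonup a$, and $\mu\{|a|<\alpha\}\le\Delta^2/(18n)$ for some $\alpha>0$.*

*Then, along a subsequence, there are $h_k$ in a bounded subset of a finite-dimensional subspace of $\mathcal D$ with the following property. For $\psi_k=\varphi_k+h_k/t_k$, the pair $(\psi_k,\Lambda\cup\{\lambda_k\})$ is regular and*
$$\Delta(f;\psi_k,\Lambda\cup\{\lambda_k\})^2\le\Delta^2-\frac{\alpha^2\Delta^4}{625\,n}.\tag{4.1}$$

*Proof.* **Step 1: a bounded target orthogonal to the $e_j$.** Let $S=\{|a|<\alpha\}$ and $E=\operatorname{span}\{e_j\}$. Every $P\in E$ satisfies $|P|\le\sqrt n\,\|P\|_2$. Since $\mu(S)\le1/(2n)$,
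$$\|P\|_2^2\le2\int_{S^c}|P|^2\,d\mu\qquad(P\in E).\tag{4.2}$$

Let $P\in E$ be the best approximation to $f$ in $L^2(\mu|_{S^c})$, and put $r=(f-P)1_{S^c}$. Then $r\perp E$. By (4.2), $\|P\|_2^2\le2$, so $|f-P|\le3\sqrt n$. Hence
$$\langle f,r\rangle=\|r\|_2^2\ge\Delta^2-9n\,\mu(S)\ge\Delta^2/2.$$
Put $b=\alpha r/(3\sqrt n\,a)$ on $S^c$ and $b=0$ on $S$. Then
$$|b|\le1,\qquad ab\perp E,\qquad\langle f,ab\rangle\ge\alpha\Delta^2/(6\sqrt n).$$

**Step 2: replacing $b$ by a phase.** Let $\zeta=e(1/3)$. For each $x$ define a random number $t$ as follows. Choose $l\in\{0,1,2\}$ with probability
$$\tfrac13+\tfrac16\operatorname{Re}\big(\overline{b(x)}\,\zeta^l\big)\ge\tfrac16.$$
Then let $t=l/3$ with probability $1-l/3$, and $t=l/3-1$ otherwise. We have $\mathbb E_x\,t=0$ and $\mathbb E_x\,e(t)=b(x)/4$.

By [DWW], for any finitely many bounded Borel functions $H(x,t)$ there is a finite-valued Borel function $\theta$ with
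$$\int H(x,\theta(x))\,d\mu=\int\mathbb E_xH(x,t)\,d\mu.$$
Writing $g=a\,e(\theta)$, we can therefore arrange that
$$\int\theta\,e_i\bar e_j\,d\mu=0,\qquad g\perp E,\qquad\langle f,g\rangle\ge\frac{\alpha\Delta^2}{24\sqrt n}.\tag{4.3}$$
We can also arrange that the Gram matrix of the family
$$e_i\bar e_j\ (i\ne j),\qquad g\bar e_j,\qquad\bar ge_j\tag{4.4}$$
equals its averaged version.

Then (4.4) is linearly independent. Indeed, suppose $P_0+g\bar P_1+\bar gP_2=0$, where $P_0$ is a combination of the products and $P_1,P_2\in E$. Equality of the Gram matrices gives
$$P_0+\zeta^la\bar P_1+\zeta^{-l}\bar aP_2=0\quad\text{a.e., for }l=0,1,2.$$
So $P_0=a\bar P_1=\bar aP_2=0$. By regularity and (4.2), all coefficients vanish.

**Step 3: the limiting equations.** Let $p=n(n+1)/2$. Define a Lipschitz map $G:L^1(\mu;\mathbb R^d)\to\mathbb C^p$ by
$$G(h)=\Big(\Big(2\pi i\int(\xi_i-\xi_j)\cdot h\;e_i\bar e_j\,d\mu\Big)_{i<j},\ \Big(\int a\,e(v\cdot h)\,\bar e_j\,d\mu\Big)_j\Big).$$
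Since $|v|=1$, (4.3) gives $G(\theta v)=0$. The derivative at $\theta v$ in a direction $w\in\mathcal D$ is
$$Lw=2\pi i\Big(\int(z_l\cdot w)\,y_l\,d\mu\Big)_{l\le p}.$$
Here $(z_l,y_l)$ runs over the pairs $(\xi_i-\xi_j,e_i\bar e_j)$ with $i<j$ and the pairs $(v,g\bar e_j)$.

The real-linear map $L:\mathcal D\to\mathbb C^p$ is onto. Otherwise, by density of $\mathcal D$, some nonzero $\gamma\in\mathbb C^p$ would satisfy $\sum_lz_l(\gamma_ly_l+\bar\gamma_l\bar y_l)=0$ a.e. All $z_l$ are nonzero, so this contradicts the independence of (4.4).

Choose a subspace $W\subset\mathcal D$ on which $L$ is bijective, and let $L^{-1}$ denote the inverse. Let $W_\rho$ be the closed ball of radius $\rho$ in $W$, in the supremum norm. For small $\rho$,
$$\|L^{-1}G(\theta v+w)-w\|_\infty\le\rho/2\qquad(w\in W_\rho).$$
If $h\in\mathcal D$ is close enough to $\theta v$ in $L^1$, it follows that
$$\|L^{-1}G(h+w)-w\|_\infty\le3\rho/4\qquad(w\in W_\rho).\tag{4.5}$$
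Put $g_w=a\,e(v\cdot(h+w))$. Take $\rho$, and then $\|h-\theta v\|_1$, so small that for every $w\in W_\rho$ the family (4.4) stays independent with $g_w$ in place of $g$, and $|\langle f,g_w\rangle|>\alpha\Delta^2/(25\sqrt n)$.

**Step 4: the exact equations.** Put $\psi_{k,w}=\varphi_k+(h+w)/t_k$ and
$$G_k(w)=\Big(\Big(t_k\int e((\xi_i-\xi_j)\cdot\psi_{k,w})\,d\mu\Big)_{i<j},\ \Big(\int e((\lambda_k-\xi_j)\cdot\psi_{k,w})\,d\mu\Big)_j\Big).$$
We claim that $G_k(w)\to G(h+w)$ uniformly on $W_\rho$.

By Taylor's formula and the orthogonality of the $e_j$, an entry of the first group equals
$$2\pi i\int(\xi_i-\xi_j)\cdot(p_k+h+w)\,e_i\bar e_j\,d\mu+O(1/t_k),$$
and $p_k\rightharpoonup0$. In the second group, the integrand is $e(\lambda_k\cdot\varphi_k)\,e(v\cdot(h+w))\,\bar e_j+o(1)$ uniformly. Weak convergence is uniform on compact sets of test functions, so the claim follows.

By (4.5), for large $k$ the continuous map $w\mapsto w-L^{-1}G_k(w)$ sends $W_\rho$ into itself. Brouwer's theorem gives $w_k\in W_\rho$ with $G_k(w_k)=0$. Put $h_k=h+w_k$. The $n+1$ functions $e(\xi\cdot\psi_k)$, $\xi\in\Lambda\cup\{\lambda_k\}$, are then orthonormal.

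Pass to a subsequence with $w_k\to w$. Then $e(\xi_j\cdot\psi_k)\to e_j$ uniformly and $e(\lambda_k\cdot\psi_k)\rightharpoonup g_w$. So the products for the new pair converge weakly to the family (4.4) with $g_w$ in place of $g$. They are independent for large $k$, since a normalized linear relation would pass to the limit. Thus the new pair is regular.

Finally, by orthonormality the left side of (4.1) tends to $\Delta^2-|\langle f,g_w\rangle|^2$. This is strictly smaller than the right side. ∎

## 5. Proofs of Theorems A and C

**Proposition 5.1.** *Let $\mu$ be as in Theorem A. Let $(\Phi,\Lambda)$ be regular with $\Phi$ admissible, and let $|f|\le1$ and $\varepsilon>0$. There is a regular pair $(\Psi,\Lambda')$ with*
$$\Lambda'\supset\Lambda,\qquad\|\Psi-\Phi\|_{C^1}<\varepsilon,\qquad\Delta(f;\Psi,\Lambda')<\varepsilon.$$
*The new frequencies lie in $\mathbb Z^d$. They are added one at a time, each as large as we please.*

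*Proof.* The measure $\Phi_*\mu$ also satisfies the hypotheses of Theorem A. Moreover $\|\varphi\circ\Phi-\Phi\|_{C^1}\le2\|\varphi-\mathrm{id}\|_{C^1}$. So we may assume $\Phi=\mathrm{id}$, provided we find a map within $\varepsilon/2$ of the identity. Take $\mathbf n$ constant and $\varphi_0=\mathrm{id}$.

Put $\delta=\min(\varepsilon,1)/50$, $\alpha=\delta/8$ and $n_0=\#\Lambda$. Choose $N$, and then define $\tau_n$, by
$$\sum_{n=n_0}^N\frac{\alpha^2\varepsilon^4}{625\,n}>1,\qquad\tau_n=20^{\,n-N}\,\frac{\alpha\varepsilon^2}{36N}.$$

Suppose we have a regular pair with $n\le N$ frequencies, whose map $\varphi$ satisfies $\|\varphi-\mathrm{id}\|_\infty<\delta$ and (3.1) with $\tau=\tau_n$. This holds at the start. If the distance $\Delta$ is less than $\varepsilon$, we stop, since $\|\varphi-\mathrm{id}\|_{C^1}<11\delta<\varepsilon/2$.

Otherwise apply Lemma 3.2 with $g\equiv\delta/4=2\alpha$. Then
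$$\mu\{|a|<\alpha\}\le2\tau_n/\alpha\le\Delta^2/(18n).$$
So Lemma 4.1 applies, with $\mathcal D=C_c^\infty$. We have $\psi_k-\varphi_k\to0$ in $C^1$ and $\varphi_k\to\varphi$ uniformly. For large $k$ we thus obtain a pair of the same kind with $n+1$ frequencies, and $\Delta^2$ has dropped by at least $\alpha^2\varepsilon^4/(625n)$.

Initially $\Delta^2\le1$. By the choice of $N$, the process stops at some $n\le N$. ∎

**Proof of Theorem A.** Choose functions $f_l$ with $|f_l|\le1$ and dense linear span, each occurring infinitely often in the sequence. Starting from $(\mathrm{id},\{0\})$, Proposition 5.1 gives regular pairs $(\Phi_l,\Lambda_l)$ with $\Lambda_l$ increasing,
$$\|\Phi_l-\Phi_{l-1}\|_{C^1}<\varepsilon_l,\qquad\Delta(f_l;\Phi_l,\Lambda_l)<2^{-l}.$$

The last inequality survives uniformly small changes of the map. So we can choose the $\varepsilon_l$ successively, with sum less than $\min(\varepsilon,1/4)$, in such a way that the $C^1$ limit $\Phi$ satisfies $\Delta(f_l;\Phi,\Lambda_l)<2^{-l}$ for every $l$.

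Orthonormality passes to uniform limits. Hence $\{e(\lambda\cdot\Phi):\lambda\in\bigcup\Lambda_l\}$ is orthonormal. Its closed span contains every $f_l$, so it is a basis. ∎

**Proof of Theorem C.** The measure $\mu$ is continuous, and its support $K$ is compact and Lebesgue null. Since $\mu$ is singular, there is an integer $m\ge1$ with $c=\int e(mx)\,d\mu\ne0$. As in §2, $e(mb^kx)\rightharpoonup c$.

Let $\mathcal D$ consist of the functions in $C_c^\infty(\mathbb R)$ that are locally constant near $K$. It is dense in $L^1(\mu)$, because $K$ is totally disconnected.

Let $\varphi=\mathrm{id}+h$ with $h\in\mathcal D$. Then $h$ takes finitely many values on $K$. So along a subsequence $e(mb^kh)$ converges uniformly on $K$, and $e(mb^k\varphi)\rightharpoonup a$ with $|a|=|c|$.

Lemma 4.1 therefore applies to any regular pair $(\varphi,\Lambda)$, with $\varphi_k=\varphi$, $\lambda_k=mb^k$ and $\alpha=|c|$. The maps $\psi_k$ lie in $\mathrm{id}+\mathcal D$, and $\psi_k-\varphi\to0$ in every $C^s$ norm. Iterating (4.1) finitely often proves Proposition 5.1 within $\mathrm{id}+\mathcal D$, with any $C^s$ norm in place of the $C^1$ norm. Now repeat the proof of Theorem A, using the $C^{r+l}$ norm at stage $l$. ∎

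## 6. Proof of Theorem B

Now $\mathbf n$ need not be constant, and we must create aligned functions. We use a form of the Lusin theorem for gradients of Alberti [Al] and Marchese–Schioppa [MS], and include the proof.

**Lemma 6.1.** *For every $\varepsilon\in(0,1)$ there is $\tau>0$ with the following property. If $M$ is a Borel matrix field with $\|M\|_1<\tau$, there are $h\in C^1(\mathbb R^d;\mathbb R^d)$, of arbitrarily small supremum norm, with $\|Dh\|_\infty<\varepsilon$ and $\mu\{Dh\ne M\}<\varepsilon$.*

*Proof.* First suppose $\|M\|_\infty\le s$, and let $\eta\in(0,1)$ and $\sigma>0$. By Lusin's theorem, $M$ agrees off a set of measure less than $\eta/2$ with a compactly supported continuous $M'$, with $\|M'\|_\infty\le s$.

Take a grid of cubes $Q$, with centres $x_Q$ and side $\ell$ so small that $M'$ varies by less than $\sigma$ on any cube of that side. By averaging over translations of the grid, we may assume that the points within $\eta\ell/(8d)$ of the faces have measure less than $\eta/2$.

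On $Q$ put $h(x)=\chi_Q(x)M'(x_Q)(x-x_Q)$. Here $\chi_Q$ is a smooth cutoff supported inside $Q$, equal to 1 off these strips, with $|\nabla\chi_Q|\le C_d/(\eta\ell)$. Then
$$\|h\|_\infty\le C_ds\ell,\qquad\|Dh\|_\infty\le C_ds/\eta,\qquad\mu\{\|Dh-M\|>\sigma\}<\eta.$$

In general, take $\tau=s\varepsilon/2$ and discard the set $\{\|M\|>s\}$, which has measure less than $\varepsilon/2$. For $j=0,1,\dots$, apply the construction to the current error, set to zero on all discarded sets. Use the parameters $4^{-j}s$, $\eta=2^{-j-2}\varepsilon$ and $\sigma=4^{-j-1}s$, and discard the new exceptional set.

The resulting series converges in $C^1$. Its sum has derivative $M$ off the discarded sets, and its derivative is bounded by $8C_ds/\varepsilon$. Take $s<\varepsilon^2/(8C_d)$. The supremum norm is made small by taking the sides $\ell$ small. ∎

**Lemma 6.2.** *Let $\varphi$ be admissible, and let $f_1,\dots,f_m$ ($m\ge0$) be bounded orthonormal functions, each aligned with $\varphi$. Let $F$ be bounded and $\varepsilon>0$. There is $\tau>0$ such that for every $C^1$ map $\psi$ with $\|D\psi-D\varphi\|_1<\tau$ we can find:*

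- *a $C^1$ map $\varphi'$ with $\|D\varphi'-D\psi\|_\infty<\varepsilon$ and $\|\varphi'-\psi\|_\infty$ as small as we please;*
- *bounded orthonormal functions $f'_1,\dots,f'_{m'}$ ($m'\ge m$), each aligned with $\varphi'$, such that $\|f_i'-f_i\|_2<\varepsilon$ for $i\le m$ and $\operatorname{dist}(F,\operatorname{span}\{f_i'\})<\varepsilon$.*

*Proof.* The field $w_0=(D\varphi^T)^{-1}\mathbf n$ has length in $[1/2,2]$ and is a.e. constant on each set $\{f_i\ne0\}$. Choose a finite-valued Borel field $w$, with length in $[1/2,2]$, such that $|w-w_0|<\tau$ and $w=w_0$ a.e. on these sets. Then
$$\mathbf n-D\psi^Tw=(D\varphi-D\psi)^Tw+D\varphi^T(w_0-w)$$
has $L^1$ norm at most $4\tau$. So $M=w\,(\mathbf n-D\psi^Tw)^T/|w|^2$ satisfies $\|M\|_1\le8\tau$ and $(D\psi+M)^Tw=\mathbf n$.

Given $\varepsilon'<\varepsilon$, for small $\tau$ Lemma 6.1 gives $\varphi'=\psi+h$ with $D\varphi'^Tw=\mathbf n$ on a set $G$ with $\mu(G^c)<\varepsilon'$. The level sets of $w$ divide $G$ into sets $G_1,\dots,G_q$. Every bounded function supported in a single $G_s$ is aligned with $\varphi'$.

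Apply Gram–Schmidt, omitting dependent vectors, to
$$f_11_G,\dots,f_m1_G,\ F1_{G_1},\dots,F1_{G_q}.$$
Each input is supported in a single $G_s$, and hence so is each output. The span contains $F1_G$. The required estimates hold once $\varepsilon'$ is small in terms of $f_1,\dots,f_m$, $F$ and $\varepsilon$. ∎

**Proof of Theorem B.** Assume $\varepsilon<1/4$, and fix $T>4$ with $(T+4)^2/(T-4)^2<1+\varepsilon$. Let $(F_l)_{l\ge0}$ be bounded functions, dense in $L^2(\mu)$, each occurring infinitely often.

We construct admissible maps $\Phi_l$ and bounded orthonormal families $(f_i^l)_{i\le m_l}$, each member aligned with $\Phi_l$. We start with $\Phi_0=\mathrm{id}$ and $m_{-1}=m_0=0$. We also construct a list of functions $g_j$ with $|g_j|\le1$, and distinct frequencies $\lambda_j$.

Write $z_j(\psi)=e(\lambda_j\cdot\psi)-g_j$. From the moment $\lambda_j$ is chosen, every map $\psi$ in the construction will satisfy
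$$|\langle z_j(\psi),z_s(\psi)\rangle|<4^{-j}\qquad(s<j).\tag{6.1}$$
Any finitely many of these conditions are open in the uniform norm.

**Stage $l$.** Put $\delta=2^{-l}\varepsilon/100$. For each $i$ with $m_{l-1}<i\le m_l$, choose an integer $N_i$ with $TN_i^{-1/2}|f_i^l|\le\delta/4$. Append $N_i$ copies of $TN_i^{-1/2}f_i^l$ to the list $(g_j)$. Let $N$ be the number of functions appended.

Let $\tau$ be given by Lemma 6.2 for $\Phi_l$, $(f_i^l)$, $F_l$ and the accuracy $2^{-l-m_l-3}\varepsilon/T$. Decrease $\tau$ so that $4\tau<4^{-j}$ for all new indices $j$.

Starting from $\Phi_l$, apply Lemma 3.2 to the new $g_j$ in turn. Use $\varphi_0=\Phi_l$ and the tolerances $20^{-N}\tau,\dots,20^{-1}\tau$. In the step for $g_j$, as $k\to\infty$, each inner product in (6.1) tends to a number of modulus at most $2\|a-g_j\|_1\le4\tau$. The earlier conditions persist by uniform convergence. So we can fix a large $k$, which defines $\lambda_j$ and the next map.

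The final map $\psi$ satisfies $\|\psi-\Phi_l\|_{C^1}<11\delta$ and $\|D\psi-D\Phi_l\|_1<\tau$. Lemma 6.2 now gives $\Phi_{l+1}$ and $(f_i^{l+1})$. We take $\|\Phi_{l+1}-\psi\|_\infty$ so small that (6.1) persists and $\|\Phi_{l+1}-\Phi_l\|_{C^1}<2^{-l-2}\varepsilon$.

**The limit.** The maps converge in $C^1$ to a map $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}<\varepsilon$. Each $f_i^l$ converges to some $f_i$, with
$$\|f_i-f_i^l\|_2\le2^{-l-m_l}/T\qquad(i\le m_l).\tag{6.2}$$
The $f_i$ are orthonormal. The distance from $F_l$ to their span is at most $2^{-l}(1+\|F_l\|_2)$, so they form a basis.

Let $l(i)$ be the first stage with $i\le m_l$. By (6.2), $\|f_i-f_i^{l(i)}\|_2\le2^{-i}/T$. Hence for every $f$ the quantity
$$\Big(\sum_j|\langle f,g_j\rangle|^2\Big)^{1/2}=T\Big(\sum_i|\langle f,f_i^{l(i)}\rangle|^2\Big)^{1/2}$$
differs from $T\|f\|_2$ by at most $\|f\|_2$. By (6.1), the vectors $z_j(\Phi)$ satisfy the hypotheses of Lemma 2.1. So $(e(\lambda_j\cdot\Phi))_j$ is a frame with bounds $(T-4)^2$ and $(T+4)^2$. ∎

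## 7. Proof of Theorem D

We play Fourier decay against a heavy point, as in [Le, LL].

Let $\sigma$ be the law of $\sum\epsilon_j2^{-j}$, where the binary digits are independent and $\mathbb P(\epsilon_j=1)=\frac12+\frac1{4\sqrt j}$. It is continuous, and it is singular by Kakutani's dichotomy. The law $\sigma_n$ of $\sum_j\epsilon_{n+j}2^{-j}$ tends weakly to Lebesgue measure on $[0,1]$, so the Fourier transforms converge locally uniformly.

For $L\in\mathbb N$, let $\mathcal K_L$ be the set of $C^1$ diffeomorphisms with $1/L\le|\Phi'|\le L$ and $|\Phi'(x)-\Phi'(y)|\le L\omega(|x-y|)$ on $[0,3]$. We claim that
$$\rho_L(R):=\sup_{\Phi\in\mathcal K_L,\ |\xi|\ge R}\Big|\int e(\xi\Phi)\,d\sigma\Big|\longrightarrow0\qquad(R\to\infty).$$
Fix $T$, and choose $n$ with $T\le|\xi|2^{-n}<2T$. Condition on the first $n$ digits, so that $x=x_0+2^{-n}y$ with $y$ of law $\sigma_n$. Then
$$\xi\Phi(x)=\xi\Phi(x_0)+sy+O(TL\,\omega(2^{-n})),\qquad T/L\le|s|\le2TL.$$
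Thus $\limsup\rho_L(R)\le L/(\pi T)$. Letting $T\to\infty$ proves the claim.

Choose an increasing sequence $R_j\ge j2^j$ with $\rho_j(R_j)\le2^{-j}$. Let $I_j=[2,2+1/(10jR_j)]$, and let $\sigma^{(j)}$ be an affine copy of $\sigma$ on $I_j$. Put
$$\mu=\tfrac12\sigma+\sum_{j\ge1}2^{-j-1}\sigma^{(j)}.$$

Suppose $\Phi\in\mathcal K_L$ and $\{e(\lambda\Phi)\}_{\lambda\in\Lambda}$ is a frame with bounds $A,B$. For $j\ge L$ and $|\lambda-\xi|\le R_j$, the phase $(\xi-\lambda)\Phi$ varies by at most $1/10$ on $I_j$. Testing the upper bound on $e(\xi\Phi)1_{I_j}$ gives
$$\#(\Lambda\cap[\xi-R_j,\xi+R_j])\le4B/\mu(I_j)\le8B\,2^j\qquad(\xi\in\mathbb R).$$

Since $2^j/R_j\to0$, the set $\Lambda$ has arbitrarily long gaps. For $J\ge L$, choose $\xi$ at distance greater than $R_J$ from $\Lambda$. Testing the lower bound on $e(\xi\Phi)1_{[0,1]}$ gives
$$A/2\le\sum_{j\ge J}8B\,2^{j+1}4^{-j}.$$
This is false for large $J$. ∎

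## 8. Translational absolute continuity

Dutkay and Lai also conjectured that a measure with a Fourier frame is *translationally absolutely continuous*. Writing $\mu_t(F)=\mu(F+t)$, this means that $\mu_t|_X\ll\mu$ for all $t$, where $X$ is the support.

If $X$ is the closed support, this fails even for spectral measures on ℝ. By Theorem A there is a singular spectral measure $\mu$ whose support $X$ is an interval. By Fubini's theorem $\mu_t\perp\mu$ for almost every $t$, while $\mu_t(X)>0$ for small $t$.

Fu and Lai [FL, Conjecture 1.2] refined the conjecture by allowing $X$ to be a suitable Borel subset of the support of full measure. That version is true.

**Proposition 8.1.** *If $\mu$ has a Fourier frame with bounds $A,B$, there is a Borel set $X\subset\operatorname{supp}\mu$ of full measure with $\mu_t|_X\le(B/A)\mu$ for every $t\in\mathbb R^d$.*

*Proof.* Let $\mathcal F$ be a countable uniformly dense subset of $C_0(\mathbb R^d)$. Each $f\in\mathcal F$ has a frame expansion $f=\sum c_\lambda e(\lambda\cdot x)$ in $L^2(\mu)$, with $\sum|c_\lambda|^2\le\|f\|_2^2/A$. Choose partial sums $S_kf$ that converge to $f$ almost everywhere. Let $X$ be the set of points of the support where this convergence holds for all $f\in\mathcal F$.

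The same exponentials have upper frame bound $B$ in $L^2(\mu_t)$. By Fatou's lemma,
$$\int_X|f|^2\,d\mu_t\le\liminf_k\int|S_kf|^2\,d\mu_t\le\frac BA\int|f|^2\,d\mu.$$
The inequality between the outer terms extends by density to all $f\in C_0(\mathbb R^d)$, which proves the claim. ∎
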